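\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\BO}[1]{BO\langle #1\rangle}
\newcommand{\Om}{\Omega_n^{\langle k\rangle}}
\newcommand{\hOm}{\widehat{\Omega}_n^{\langle k\rangle}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\title{Constrained Morse Functions and Highly Connected Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Morse function on a closed $n$-manifold is \emph{$k$-constrained} if its indices lie in $\{0,k,\dots,n-k,n\}$. Wrazidlo placed the generic bordism group of these functions between two connective bordism groups. We show that it is the bordism group of $\BO{k}$-manifolds for all $2\le k\le n/2$, and we determine the fold bordism group in the same terms.

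The latter depends on whether some closed $(k-1)$-connected $(n+1)$-manifold has odd Euler characteristic. We prove that for every $k$ this happens in infinitely many dimensions, which answers a question of Hoekzema. In fact, a suitable power of any closed manifold of positive dimension is unoriented bordant to a $k$-connected manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bordism theory of maps with prescribed singularities goes back to Thom \cite{thom}. For real-valued functions a bordism is a map into the plane with only fold singularities, and two extreme cases are well understood. Ikegami \cite{ike} computed the bordism groups of all Morse functions. Saeki \cite{sae} showed that if only minima and maxima are allowed, then for $n\ge6$ one obtains the group $\Theta_n$ of homotopy spheres.

Wrazidlo \cite{wra} introduced the intermediate cases. A Morse function on a closed $n$-manifold is \emph{$k$-constrained} if all its indices lie in $\{0,k,\dots,n-k,n\}$. Imposing the same condition on the folds of a bordism gives an oriented bordism group $\M_k^n$. Allowing cusps as well gives a group $\G_k^n$ (Definition~\ref{def:bordism}). Let $\C_k^n$ be the group of $k$-connected oriented closed $n$-manifolds modulo $k$-connected bordism. For $n\ge6$, Theorem 1.1 of \cite{wra} factors the natural map $\C_k^n\to\C_{k-1}^n$ as
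\[
\C_k^n\xrightarrow{\ \varepsilon_k^n\ }\G_k^n\xrightarrow{\ \delta_k^n\ }\C_{k-1}^n .
\]
Our first result identifies the middle group. Write $\BO{k}$ for the $(k-1)$-connected cover of $BO$ and $\Om=\pi_nMO\langle k\rangle$ for its bordism groups. These are the oriented bordism groups for $k=2$, the spin bordism groups for $k=3,4$, and the string bordism groups for $5\le k\le8$.

\begin{theorem}\label{thm:A}
For all integers $2\le k\le n/2$, the assignment $[f\colon M\to\R]\mapsto[M]$ is an isomorphism
\[
\G_k^n\xrightarrow{\ \cong\ }\Om\cong\C_{k-1}^n .
\]
In particular, $\delta_k^n$ is an isomorphism.
\end{theorem}

This is the whole range between the known cases $\G_1^n\cong\Omega_n^{SO}$ and Saeki's case $k>n/2$. We use the cylinder and handle extension theorems of \cite{wra}, which rest on work of Hatcher--Wagoner \cite{hw} and Gay--Kirby \cite{gk}. Two things have to be added. The first is an extension over handles of the extreme indices $k$ and $n+1-k$. The second is the case $n=2k$, where no cusps are available. There we use theorems of Hudson and Cerf and, for $n=4$, Kirby's calculus.

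By \cite[Theorem 1.2]{wra}, the group $\M_k^n$ is an extension of $\G_k^n\oplus\Z^{\lfloor n/2\rfloor-k}$ by $0$ or $\Z/2$. For $n=4i-1$ the alternative is decided by an integer $\kappa_i$. This is the largest $k$ for which a closed oriented $4i$-manifold of odd Euler characteristic has a $k$-constrained generic map into the plane. It was shown there that $\gamma_i\le\kappa_i\le\gamma_i+1$, where $\gamma_i$ is the largest connectivity of a closed $4i$-manifold of odd Euler characteristic.

Let $\phi(j)$ be the number of integers in $[1,j]$ that are congruent to $0,1,2$ or $4$ modulo $8$, and put $b_k=2^{\phi(k-1)+1}$. Thus $b_2=4$, $b_3=b_4=8$, $b_5=\dots=b_8=16$ and $b_9=32$.

\begin{theorem}\label{thm:B}
We have $\kappa_i=\min\{\gamma_i+1,\,2i-1\}$ for all $i\ge1$. Moreover, let $2\le k\le n/2$ and $r=\lfloor n/2\rfloor-k$.
\begin{enumerate}[(i)]
\item If $n$ is even, or if some closed $(k-1)$-connected $(n+1)$-manifold has odd Euler characteristic, then $\M_k^n\cong\Om\oplus\Z^r$.
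\item In all other cases $\M_k^n\cong\hOm\oplus\Z^r$, where $\hOm$ is the extension of $\Om$ by $\Z/2$ given in Definition~\ref{def:hat}.
\item If $n$ is odd and $b_k\nmid n+1$, then $\M_k^n\cong\Om\oplus\Z/2\oplus\Z^r$.
\end{enumerate}
\end{theorem}

The group $\hOm$ is a version of the cut-and-paste groups studied by Hoekzema, Stehouwer and Vesel\'a \cite{hsv}, and the splitting used in (iii) is theirs.

It remains to see when case (i) occurs for odd $n$. Products of the octonionic plane give $7$-connected manifolds of odd Euler characteristic, and to our knowledge no $8$-connected example was known. Hoekzema \cite{ho1,ho2} asked whether there is even one closed manifold of odd Euler characteristic with $w_1=\dots=w_{15}=0$, and the question is listed as open in \cite{hsv}. Every $8$-connected manifold has $w_1=\dots=w_{15}=0$, so the next theorem answers it.

\begin{theorem}\label{thm:C}
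For every $k\ge1$ there is an integer $N$ with the following property. For every closed manifold $V$ of positive dimension, the product of $2^N$ copies of $V$ is unoriented bordant to a closed $k$-connected manifold. In particular, taking $V=\R P^2$, there is a closed $k$-connected manifold of dimension $2^{N+1}$ with odd Euler characteristic.
\end{theorem}

The prototype is Milnor's theorem that squares are bordant to complex manifolds \cite{milsw}. Our proof starts from a splitting of Thom spectra of the kind found by Hovey and Ravenel \cite{hr}. We combine it with a determinant argument borrowed from invariant theory. We then kill differentials by taking powers, as in \cite{hs,mnn}.

\begin{corollary}\label{cor:D}
For every $k\ge2$ there is a power of two $d_k$, divisible by $b_k$, such that for all large odd $n$ case (i) of Theorem~\ref{thm:B} occurs if and only if $d_k\mid n+1$. For $k\le8$ this holds with $d_k=b_k$ for all odd $n>2k$. Along a sequence of indices $i$, the numbers $\gamma_i$ and $\kappa_i$ tend to infinity if and only if the $2$-adic valuation of $i$ does.
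\end{corollary}

So for $k\le8$, parts (i) and (iii) of Theorem~\ref{thm:B} cover every $n\ge 2k$. For $k\ge9$ two questions remain. We do not determine $d_k$, and our proof gives no explicit value of $N$. We also do not decide whether the extension in (ii) splits when $b_k\mid n+1$. The condition $b_k\mid n+1$ is not always sufficient for case (i): it fails to be so for $k=9$ and $n=31$ (Proposition~\ref{prop:32}). Section~\ref{sec:exotic} gives an application to exotic spheres.

\subsection*{Notation}
Manifolds are smooth and compact. Except in Section~\ref{sec:C} and in Theorem~\ref{thm:C}, they are oriented. We write $\chi$ for the Euler characteristic and $\nu(f)$ for the number of critical points of a Morse function $f$. The \emph{height function} is the standard Morse function on $S^n$ with two critical points.

\section{Connective Bordism}\label{sec:conn}

Let $2\le k\le n/2$. We begin with three standard facts.
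\begin{enumerate}[(C1)]
\item If the components of a manifold $M$ are $(k-1)$-connected, then its orientation lifts to a unique $\BO{k}$-structure. Indeed, $H^j(M;\pi_jBO)$ and $H^{j-1}(M;\pi_jBO)$ vanish for $2\le j<k$.
\item By surgery below the middle dimension \cite{milsurg}, every closed $\BO{k}$-manifold of dimension at least $2k$ is bordant to a $(k-1)$-connected one. A $\BO{k}$-bordism between two such manifolds can be made $(k-1)$-connected as well. Hence $\C_{k-1}^n\cong\Om$.
\item Let $n\ge5$. Every $(k-1)$-connected closed $n$-manifold has a $k$-constrained Morse function. Every $(k-1)$-connected bordism between two such manifolds has a handle decomposition with indices in $\{k,\dots,n+1-k\}$. See \cite{smale}, and \cite[Theorem 8.1]{milh} for closed $5$-manifolds.
\end{enumerate}
Conversely, a connected manifold with a $k$-constrained Morse function is $(k-1)$-connected, and the function has exactly one minimum and one maximum.

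\begin{definition}\label{def:hat}
Let $n$ be odd. Consider pairs $(M,e)$, where $M$ is a closed $n$-dimensional $\BO{k}$-manifold and $e\in\Z/2$. Identify $(M,e)$ with $(M',e')$ if there is a $\BO{k}$-bordism $W$ from $M$ to $M'$ with $\chi(W)\equiv e+e'$. The classes form a group $\hOm$ under disjoint union and addition.
\end{definition}

This is an equivalence relation because $\chi(M)=0$. There is an exact sequence
\begin{equation}\label{eq:hat}
\Z/2\longrightarrow\hOm\longrightarrow\Om\longrightarrow0,
\end{equation}
whose first map is $e\mapsto(\emptyset,e)$. The parity of $\chi$ is a bordism invariant. So by (C2) the first map vanishes if and only if some closed $(k-1)$-connected $(n+1)$-manifold has odd Euler characteristic.

The next lemma is contained in \cite{hsv}. Put $\chi_{1/2}(M)=\sum_{j<n/2}\dim H^j(M;\F)$.

\begin{lemma}\label{lem:split}
If $n$ is odd and $b_k\nmid n+1$, then $(M,e)\mapsto e+\chi_{1/2}(M)$ is a left inverse of the first map in \eqref{eq:hat}.
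\end{lemma}

\begin{proof}
We must show that $\chi(W)\equiv\chi_{1/2}(\partial W)$ for every $\BO{k}$-manifold $W$ of dimension $n+1=2m$. By Stong \cite{stong}, the classes $w_j$ with $0<j<b_k/2$ vanish on $\BO{k}$. On a closed manifold this forces the Wu class $v_l$ to vanish unless $b_k/2$ divides $l$ \cite{ho1}. Hence $v_m=0$ on the double of $W$, and the mod $2$ intersection form of $W$ is alternating. Its rank is therefore even. By Lefschetz duality and the exact sequence of $(W,\partial W)$, this rank is congruent to $\chi(W)+\chi_{1/2}(\partial W)$.
\end{proof}

\begin{proposition}\label{prop:32}
Every closed $8$-connected $32$-manifold $V$ has even Euler characteristic. Hence $\gamma_8=7$.
\end{proposition}

\begin{proof}
Let $U$ be the mod $2$ Thom class of $TV$. The first nonzero Stiefel--Whitney class has degree a power of two, so $\Sq^jU=0$ for $0<j<16$, and $v_{16}=w_{16}$. Adams' decomposition \cite[Theorem 4.6.1]{adams} expresses $\Sq^{16}U$ as a sum of Steenrod operations applied to values of secondary operations on $U$. These secondary operations have degrees $1,3,4,7,8,9,15$, and only the last two can contribute.

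Thus $w_{16}=\theta y+\theta' y'$ for classes $y,y'\in H^*(V;\F)$ and Steenrod operations $\theta,\theta'$ of degrees $7$ and $1$. So we can write $w_{16}=\Sq^1z_1+\Sq^2z_2+\Sq^4z_4$. The Cartan formula gives
\[
w_{32}=v_{16}^2=\Sq^2(z_1^2)+\Sq^4(z_2^2)+\Sq^8(z_4^2).
\]
This vanishes because $v_2=v_4=v_8=0$. Finally, $\mathbb{O}P^2\times\mathbb{O}P^2$ shows that $\gamma_8\ge7$.
\end{proof}

\section{Generic Maps into the Plane}

A map $W^{n+1}\to\R^2$ is \emph{generic} if its singular points are folds and cusps. A fold has the local form
\[
(t,x)\mapsto(t,-x_1^2-\dots-x_j^2+x_{j+1}^2+\dots+x_n^2).
\]
Its \emph{index} $j$ is well defined up to replacing it by $n-j$. A generic map is \emph{$k$-constrained} if all fold indices lie in $\{0,k,\dots,n-k,n\}$.

\begin{definition}[\cite{wra}]\label{def:bordism}
Let $f_0,f_1$ be $k$-constrained Morse functions on closed $n$-manifolds $M_0,M_1$. A \emph{$k$-constrained generic bordism} from $f_0$ to $f_1$ is a $k$-constrained generic map $W\to\R^2$ on an oriented bordism $W$ from $M_0$ to $M_1$. It is required to equal $f_0\times\mathrm{id}$ and $f_1\times\mathrm{id}$ on collars $M_0\times[0,\epsilon)$ and $M_1\times(1-\epsilon,1]$. The equivalence classes form the group $\G_k^n$. Using only bordisms without cusps gives $\M_k^n$.
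\end{definition}

In both groups the sum is disjoint union, the inverse of $f\colon M\to\R$ is $-f\colon -M\to\R$, and the height function represents zero, since it bounds a fold map on a disc. A \emph{deformation} is a smooth path $f_t$ of Morse functions. It gives the cusp-free bordism $(x,t)\mapsto(f_t(x),t)$. Composing with an isotopy is a deformation, and so is rearranging critical values as in \cite[Theorem 4.1]{milh}.

\subsection{Known Results}
We use the following statements from \cite{wra}. Throughout, $2\le k\le n/2$.
\begin{enumerate}[(W1)]
\item (Lemma 4.1.) Every class in $\G_k^n$ is represented by a function on a connected manifold.
\item (Theorem 3.8.) If $k<n/2$, any two $k$-constrained Morse functions on $M^n$ are joined by a $k$-constrained generic bordism on $M\times[0,1]$.
\item (Theorem 3.10.) Let $k<\lambda\le n-k$. Let $W$ be obtained by attaching $\lambda$-handles to a $(k-1)$-connected closed $n$-manifold. Then $W$ carries a $k$-constrained bordism between some $k$-constrained Morse functions on its two ends.
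\item (The forward handles of \cite{gk}; Proposition 3.20 and Section 3.3.3.) Let $1\le\lambda\le n$, and let $W$ be the trace of the surgery on an embedding $\varphi\colon S^{\lambda-1}\times D^{n+1-\lambda}\to M$. Let $f$ be a Morse function on $M$ with $f(\varphi(u,v))=z+cv_1$ for constants $z$ and $c>0$. Then $W$ carries a cusp-free bordism from $f$ to a Morse function on the other end. Its folds form one arc for each critical point of $f$, with the same index, and one further arc of index $\lambda$.
\item (Proposition 3.7.) If a generic bordism $W$ from $f_0$ to $f_1$ has $c$ cusps, then $c+(\nu(f_0)+\nu(f_1))/2\equiv\chi(W)$ modulo $2$.
\item (Theorem 1.2.) With $r=\lfloor n/2\rfloor-k$, there is an exact sequence
\[
0\longrightarrow A_k^n\longrightarrow\M_k^n\xrightarrow{\,(p,\Phi)\,}\G_k^n\oplus\Z^r\longrightarrow0 .
\]
Here $p$ is the natural map. The components of $\Phi$ are the differences between the numbers of critical points of indices $\lambda$ and $n-\lambda$, for $\lfloor(n+3)/2\rfloor\le\lambda\le n-k$. The group $A_k^n$ vanishes if $n$ is even, or if $n=4i-1$ and $k\le\kappa_i$. Otherwise $A_k^n=\Z/2$, generated by a function on $S^n$ with four critical points.
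\end{enumerate}

\subsection{Tangential Structures}
The following lemma takes the place of the Stein factorization used in \cite{wra}.

\begin{lemma}\label{lem:structure}
If $G\colon W\to\R^2$ is a $k$-constrained generic bordism, then the orientation of $W$ lifts to a $\BO{k}$-structure.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form on $\R^2$ close to the second coordinate. The critical points of $h=\ell\circ G$ are the singular points of $G$ at which $\ell$ annihilates the image of $dG$. For generic $\ell$ none of them is a cusp, and by Sard's theorem all are nondegenerate. A critical point on a fold of index $j$ has index $j$, $j+1$, $n-j$ or $n-j+1$. So no index of $h$ lies in $\{2,\dots,k-1\}$.

The function $h$ increases along the collars. We can therefore change it there, without creating critical points, so that $M_0$ and $M_1$ become its lowest and highest levels. The manifold $M_0$ has no handles of index $2,\dots,k-1$ either. Hence $W$ is homotopy equivalent to a complex without cells in these dimensions. The obstruction groups $H^j(W;\pi_jBO)$, $2\le j<k$, thus vanish.
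\end{proof}

\subsection{Handles of Index $k$}

\begin{lemma}\label{lem:khandle}
Let $2\le k\le n/2$, and let $f$ be a $k$-constrained Morse function on a connected closed $n$-manifold $M$. If $W$ is obtained from $M\times[0,1]$ by attaching $k$-handles, then $W$ carries a cusp-free $k$-constrained bordism starting at $f$.
\end{lemma}

\begin{proof}
By induction it suffices to treat one handle, with attaching map $\varphi\colon S^{k-1}\times D^{n+1-k}\to M$. We are free to change $\varphi$ by an isotopy. Near a regular point of $f$, choose a chart $\R^n$ in which $f=z+cx_n$. The round sphere $S^{k-1}\subset\R^k\subset\R^{n-1}$ has a tubular neighbourhood $\varphi_0$ with $x_n(\varphi_0(u,v))=v_1$.

The cores of $\varphi$ and $\varphi_0$ are homotopic, since $\pi_{k-1}(M)=0$. They are isotopic by general position, since $n\ge2(k-1)+2$. So we may assume that $\varphi(u,v)=\varphi_0(u,g(u)v)$ for some $g\colon S^{k-1}\to O(n+1-k)$. As $k-1<n-k$, we have $\pi_{k-1}(S^{n-k})=0$. Hence $g$ is homotopic into the subgroup $O(n-k)$ that fixes the first coordinate. After this homotopy $f(\varphi(u,v))=z+cv_1$, and (W4) applies. The new fold has the permitted index $k$.
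\end{proof}

\subsection{Morse Functions in Dimension $2k$}
The next result replaces (W2) when $n=2k\ge6$.

\begin{proposition}\label{prop:middle}
Let $k\ge3$. Any two $k$-constrained Morse functions $f_0,f_1$ on a connected closed $2k$-manifold $M$ are joined by a deformation.
\end{proposition}

\begin{proof}
Each $f_i$ has one minimum, one maximum and $s=\operatorname{rank}H_k(M;\Z)$ critical points of index $k$. After deformations, the critical values of index $0,k,2k$ are $0,2,4$, and the two functions agree near a common disc $D=\{f_i\le1\}$. Put $Q=M\setminus\operatorname{int}D$. After adjustment in a collar, any isotopy of $Q$ extends to an isotopy of $M$ that preserves the functions near $D$. So we may alter $f_0$ by isotopies of $Q$.

Choose gradient-like vector fields $\xi_i$. Let
\[
e_i^1,\dots,e_i^s\colon(D^k,S^{k-1})\to(Q,\partial Q)
\]
be the descending discs of index $k$, parametrized so that $f_i(e_i^j(x))=2-|x|^2$. For each $i$ they form a basis of $H_k(Q,\partial Q;\Z)$. The proof of the basis theorem \cite[Theorem 7.6]{milh} only changes the vector field and rearranges critical values. We may therefore assume that $[e_0^j]=[e_1^j]$ for all $j$.

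\emph{Step 1: the embeddings $\bigsqcup_j e_0^j$ and $\bigsqcup_j e_1^j$ are isotopic.} Let $A^j$ be the ascending manifold of $e_1^j(0)$ for $\xi_1$. By general position the discs $e_0^j$ miss the maximum of $f_1$. The intersection number of $e_0^j$ with $A^l$ is $\pm\delta_{jl}$. Since $k\ge3$ and $Q$ is simply connected, the Whitney trick makes $e_0^j$ meet $\bigcup_lA^l$ in a single transverse point, which lies on $A^j$. After a further isotopy, $e_0^j=e_1^j$ near $0\in D^k$.

Now follow the flow of $-\xi_1$, cut off near $\partial Q$, for a long time, and reparametrize the discs radially. This pushes the part of $e_0^j$ that differs from $e_1^j$ into a collar $S^{2k-1}\times[0,1]$ of $\partial Q$. In this collar $\bigsqcup e_1^j$ is a product, and $\bigsqcup e_0^j$ is a concordance of codimension $k$. By Hudson's theorem \cite{hudson}, a concordance of codimension at least three is ambient isotopic to the product concordance, keeping one end fixed. This proves the claim.

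\emph{Step 2: the functions agree on a handlebody.} We may now assume that $e_0^j=e_1^j$. Let $K$ be the union of $D$ and these discs. Extending a Morse chart along the flow gives a tubular neighbourhood of each disc in which $f_i=2-|x|^2+|y|^2$. Discs are contractible, so by uniqueness of tubular neighbourhoods we can match these coordinates by an isotopy, up to a constant orthogonal change of $y$. Then $f_0=f_1$ near $K$, and we may take $\xi_0=\xi_1$ there.

Put $H_i=\{f_i\le3\}$. The downward flow shrinks $H_i$ into any neighbourhood of $K$. So the identity near $K$ extends along trajectories to a diffeomorphism $\Psi\colon H_0\to H_1$ with $f_1\circ\Psi=f_0$. For the same reason, $\Psi$ is isotopic to the inclusion as an embedding into $M$. By isotopy extension we may assume that $H_0=H_1$ and that $f_0=f_1$ near $H_0$.

\emph{Step 3: the last handle.} By the disc theorem, an isotopy supported outside $H_0$ makes the functions agree near their maxima as well. They now differ only on a region diffeomorphic to $S^{2k-1}\times[0,1]$. They have no critical points there and agree near its boundary. Since $2k-1\ge5$, Cerf's pseudo-isotopy theorem \cite{cerf} joins them by a path of functions without critical points, relative to the boundary.
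\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

By (C1) and Lemma~\ref{lem:structure}, the assignment $[f\colon M\to\R]\mapsto[M]$ is a well-defined homomorphism $\G_k^n\to\Om$.

\begin{proposition}\label{prop:realize}
Let $n\ge5$ and $2\le k\le n/2$. Let $W$ be a $(k-1)$-connected bordism between $(k-1)$-connected closed $n$-manifolds $M_0$ and $M_1$. For any $k$-constrained Morse functions $f_i$ on $M_i$, there is a $k$-constrained generic bordism $W\to\R^2$ from $f_0$ to $f_1$.
\end{proposition}

\begin{proof}
By (C3) we can write $W=W_k\cup\dots\cup W_{n+1-k}$, where $W_\lambda$ consists of handles of index $\lambda$. All intermediate levels are connected. Apply Lemma~\ref{lem:khandle} to $W_k$, starting at $f_0$. Apply it also to $W_{n+1-k}$ turned upside down, starting at $f_1$.

Next treat $W_\lambda$ for $k<\lambda\le n-k$ in increasing order. Its lower end already carries a $k$-constrained Morse function and so is $(k-1)$-connected. Hence (W3) provides a $k$-constrained bordism on $W_\lambda$.

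Each intermediate level now carries two $k$-constrained Morse functions, one from each side. Insert a cylinder that joins them, using (W2) if $k<n/2$ and Proposition~\ref{prop:middle} if $k=n/2$. After translations in $\R^2$ the pieces fit together.
\end{proof}

Suppose that $n\ge5$. Surjectivity follows from (C2) and (C3). For injectivity, let $f\colon M\to\R$ represent a class in the kernel, with $M$ connected by (W1). By (C2) there is a $(k-1)$-connected bordism from $M$ to $S^n$. Proposition~\ref{prop:realize} makes $f$ bordant to the height function, so $[f]=0$.

It remains to treat $n=4$ and $k=2$. A $2$-constrained Morse function on a connected $4$-manifold, together with a gradient-like vector field, determines a framed link $L\subset S^3$ whose surgery is $S^3$. Every such link arises in this way.

Suppose that two functions have isotopic links. After a deformation, there is a function-preserving diffeomorphism between the unions of their $0$- and $2$-handles. It extends over the $4$-handles, still preserving the functions, because $\operatorname{Diff}^+(S^3)$ is connected \cite{cerf4}. Thus $L$ determines a class $[L]\in\G_2^4$. These classes have three properties.
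\begin{enumerate}[(a)]
\item A handle slide does not change $[L]$. It only reorders critical values and changes the vector field.
\item For a split union of two such links, $[L\sqcup L']=[L]+[L']$. To see this, attach the handles of $L$ first, and apply (W4) with $\lambda=4$ to the intermediate level, which is a $3$-sphere. The new fold is definite.
\item The $(\pm1)$-framed unknots satisfy $[U_-]=-[U_+]$. Indeed, $U_+$ describes the function on $\mathbb{C}P^2$ with three critical points. Changing its sign and the orientation gives $U_-$.
\end{enumerate}
By Kirby's theorem \cite{kirby}, $L$ can be turned into the empty link by isotopies, handle slides, and adding or deleting split copies of $U_\pm$. The empty link describes the height function. So by (W1) the class $[U_+]$ generates $\G_2^4$. It maps to the generator $[\mathbb{C}P^2]$ of $\Omega_4^{SO}\cong\Z$, and hence $\G_2^4\to\Omega_4^{SO}$ is an isomorphism. This completes the proof of Theorem~\ref{thm:A}.

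\section{Proof of Theorem~\ref{thm:B}}

\begin{lemma}\label{lem:kappa}
We have $\kappa_i=\min\{\gamma_i+1,\,2i-1\}$.
\end{lemma}

\begin{proof}
For $k\ge2i$, a $k$-constrained generic map on a closed $4i$-manifold has only definite folds and hence no cusps. By (W5) the Euler characteristic is then even, so $\kappa_i\le2i-1$. Since $\kappa_i,\gamma_i\ge1$, it suffices to show for $2\le k\le2i-1$ that $k\le\kappa_i$ if and only if $k-1\le\gamma_i$.

Let $V^{4i}$ be closed with $\chi(V)$ odd. If $V$ has a $k$-constrained generic map, then it has a $\BO{k}$-structure by Lemma~\ref{lem:structure}. By (C2) it is bordant to a $(k-1)$-connected manifold, whose Euler characteristic is again odd. Conversely, let $V$ be $(k-1)$-connected. Remove two open discs and apply Proposition~\ref{prop:realize} with height functions on both boundary spheres. Capping off with the standard fold maps on discs gives a $k$-constrained generic map on a closed manifold with Euler characteristic $\chi(V)$.
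\end{proof}

For even $n$, part (i) follows from (W6) and Theorem~\ref{thm:A}. Let $n$ be odd. Oriented closed manifolds of dimension $4i+2$ have even Euler characteristic. So (W6) and Lemma~\ref{lem:kappa} show that $A_k^n=0$ if and only if some closed $(k-1)$-connected $(n+1)$-manifold has odd Euler characteristic. This proves (i). It also shows that $A_k^n$ has the same order as the kernel of $\hOm\to\Om$.

For a Morse function $f$ on $M^n$, the number $\nu(f)$ is even because $\chi(M)=0$. By Lemma~\ref{lem:structure} and (W5) there is a well-defined homomorphism
\begin{equation}\label{eq:iso}
\M_k^n\longrightarrow\hOm\oplus\Z^r,\qquad [f\colon M\to\R]\longmapsto\bigl((M,\nu(f)/2),\,\Phi[f]\bigr).
\end{equation}
It covers the isomorphism $\G_k^n\oplus\Z^r\to\Om\oplus\Z^r$. The generator of $A_k^n$ maps to $(S^n,0)$, which equals $(\emptyset,1)$ because $\chi(D^{n+1})=1$. By the five lemma, \eqref{eq:iso} is an isomorphism. This proves (ii), and (iii) follows from Lemma~\ref{lem:split}. The proof of Theorem~\ref{thm:B} is complete.

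\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

In this section $H_*$ is mod $2$ homology and spectra are $2$-local. Call a spectrum \emph{even} if it is bounded below and its $\Z_{(2)}$-homology is free, of finite type, and concentrated in even degrees. Its mod $2$ homology is then a comodule over
\[
P=H_*BP=\F[\xi_1^2,\xi_2^2,\dots],
\]
the dual of the quotient $\mathcal{A}/(\Sq^1)$ of the Steenrod algebra. All comodules are graded and bounded below. Cofree comodules are injective, and the tensor product of a cofree comodule with any comodule is cofree.

An even spectrum $Z$ with cofree homology is a wedge of suspensions of $BP$. Indeed, $BP^*Z\to H^*Z$ is onto by evenness, and lifts of a basis of $H^*Z$ over $\mathcal{A}/(\Sq^1)$ give an equivalence. In particular, every primitive element of $H_*Z$ is then in the Hurewicz image.

\subsection{An Even Thom Spectrum}
Fix $k\ge1$ and put $Y=\Omega^\infty\Sigma^{2k}MU$. The Conner--Floyd map, the $k$th power of the Bott element, and realification give maps
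\[
\Sigma^{2k}MU\to\Sigma^{2k}ku\to ku\to ko .
\]
They induce infinite loop maps $Y\to BU\to BO$. Let $R$ be the Thom spectrum of the composite. It is a commutative ring spectrum with ring maps $R\to MU\to MO$. Since $Y$ is $(2k-1)$-connected, $R\to MO$ factors through $MO\langle2k\rangle$. By Wilson's theorem \cite{wilson}, the homology of $Y$ is torsion free and concentrated in even degrees, so $R$ is even.

Let $B\subset P$ be the image of the map of comodule algebras $H_*R\to H_*MU\to P$ given by the Thom class. Let $B^+$ be its part of positive degree, and let $C=P/B^+P$. This is a quotient Hopf algebra of $P$.

\begin{lemma}\label{lem:image}
The image of $H_*R\to H_*MO$ contains all $2^k$th powers, and $C$ is finite dimensional.
\end{lemma}

\begin{proof}
By the Thom isomorphism we may work with the ring maps $H_*Y\to H_*BU\to H_*BO$. Write $H_*BU=\F[a_1,a_2,\dots]$, where $a_j$ comes from $H_{2j}\mathbb{C}P^\infty$, and put $a(x)=1+\sum_ja_jx^j$. The virtual bundle $\prod_{i=1}^k(L_i-1)$ over $(\mathbb{C}P^\infty)^k$ lifts to $Y$, by means of the product of the $MU$-Euler classes. Hence the image of $H_*Y$ contains all coefficients of the series
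\[
T(x_1,\dots,x_k)=\prod_{I\subset\{1,\dots,k\}}a\Bigl(\sum_{i\in I}x_i\Bigr)^{(-1)^{k-|I|}} .
\]
We have $T(x,\dots,x)=a(x)^{\pm2^{k-1}}$, so the image contains all $2^{k-1}$th powers in $H_*BU$. Since $H_*BU$ maps onto the squares in $H_*BO$, the first claim follows.

For $j\ge k$ consider the monomial $x_1x_2^2\cdots x_{k-1}^{2^{k-2}}x_k^{2^j-2^{k-1}}$. Its exponents have disjoint binary expansions and sum to $2^j-1$. So its coefficient in $T$ is $a_{2^j-1}$ modulo decomposables. The surjection $H_*MU\to P$ sends $a_{2^j-1}$ to $\xi_j^2$ modulo decomposables. Therefore $C$ is generated by the $\xi_j^2$ with $j<k$. These are nilpotent in $C$, because $B$ contains all $2^{k-1}$th powers in $P$.
\end{proof}

The following lemma is a variant of \cite[Corollary 2.2]{hr}.

\begin{lemma}\label{lem:X}
There is a nonzero finite even spectrum $X$ such that $H_*R\otimes H_*X$ is cofree.
\end{lemma}

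\begin{proof}
For every finite sub-Hopf algebra of $\mathcal{A}/(\Sq^1)$ there is a nonzero finite even spectrum whose cohomology is free over it. This comes from J.~Smith's idempotent construction; see \cite[Section 3]{carrick} and \cite[Appendix C]{orange}. By Lemma~\ref{lem:image} we can thus choose $X$ such that $E=H_*X$ is cofree over $C$.

The connected Hopf algebra $P$ is free over its coideal subalgebra $B$ \cite[Proposition 1.7]{mm}. So by Takeuchi's theorem \cite[Theorem 1]{tak}, every $B$-module $U$ in $P$-comodules is isomorphic to the cotensor product $P\,\square_C\,(U/B^+U)$. Consequently
\[
U\otimes E\cong P\,\square_C\,\bigl((U/B^+U)\otimes E\bigr)
\]
is cofree over $P$.

Let $\mathfrak a$ be the kernel of $H_*R\to B$. The powers of $\mathfrak a$ give a filtration of $H_*R$ that is finite in each degree. Its quotients $\mathfrak a^j/\mathfrak a^{j+1}$ are $B$-modules in $P$-comodules. After tensoring with $E$ the quotients are cofree, hence injective. So the filtration of $H_*R\otimes E$ splits, and this comodule is cofree.
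\end{proof}

Fix such an $X$, with dual $DX$. Then $R\wedge X$ and $R\wedge X\wedge DX$ are wedges of suspensions of $BP$. Let $\rho=\dim H_*X$, and let $q$ be the largest power of two dividing $\rho$.

\subsection{A Determinant}
Let $h\colon\pi_*MO\to H_*MO$ be the Hurewicz map, which is injective. Let $\pi$ be the composite ring map $BP_*R\to H_*R\to H_*MO$.

\begin{lemma}\label{lem:det}
For every homogeneous $x\in\pi_*MO$ there is a primitive element $z\in BP_*R$ with $\pi(z)=h(x)^{2^kq}$.
\end{lemma}

\begin{proof}
Let $S$ and $J$ be the image and kernel of $H_*R\to H_*MO$. By Lemma~\ref{lem:image}, $s=h(x)^{2^k}$ is a primitive element of $S$. Put $F=H_*(X\wedge DX)=\operatorname{End}(H_*X)$.

Since $J$ is an ideal, $J\otimes F$ is a retract of $H_*R\otimes J\otimes F$, which is cofree by Lemma~\ref{lem:X}. So $J\otimes F$ is injective, and the primitive element $s\otimes\mathrm{id}\in S\otimes F$ lifts to a primitive element of $H_*R\otimes F$. This lift is the Hurewicz image of some $y\in\pi_*(R\wedge X\wedge DX)$.

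The ring $\Lambda=BP_*R$ is commutative and concentrated in even degrees. The $\Lambda$-module $L=BP_*(R\wedge X)$ is free of rank $\rho$. The class $y$ induces a $\Lambda$-linear endomorphism $y_*$ of $L$ that is a map of $BP_*BP$-comodules. Put
\[
z=\operatorname{tr}\bigl(\textstyle\bigwedge^qy_*\bigr)\in\Lambda .
\]
Exterior powers, duals and traces can be formed in the category of $\Lambda$-modules in comodules, so $z$ is primitive. The map $\pi$ sends the matrix of $y_*$ to $s\cdot\mathrm{id}$. Hence $\pi(z)=\binom{\rho}{q}s^q=s^q$, since $\binom{\rho}{q}$ is odd.
\end{proof}

\subsection{Killing the Differentials}

\begin{lemma}\label{lem:survive}
There is an integer $e$ such that, for every homogeneous primitive $z\in BP_*R$, the power $z^{q^e}$ lies in the image of $\pi_*R\to BP_*R$.
\end{lemma}

\begin{proof}
Let $\iota\colon\overline{BP}\to S^0$ be the fibre of the unit. Consider the finite spectra $Z$ for which $\iota^{\wedge e}\wedge R\wedge Z$ is null for some $e$. They form a thick subcategory. It contains $X$, because $\iota\wedge BP$ is null. Since $X$ has nonzero rational homology, the thick subcategory theorem \cite[Theorem 7]{hs} shows that it contains $S^0$. So $\iota^{\wedge e}\wedge R$ is null for some $e$. In the Adams--Novikov spectral sequence of $R$, an element of filtration zero therefore comes from $\pi_*R$ as soon as it survives to $E_{e+1}$.

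The composite $S^0\to X\wedge DX\to S^0$ has degree $\rho$. The $E_2$-term of $R\wedge X\wedge DX$ vanishes in positive filtration. Hence $q$ annihilates the $E_2$-term of $R$ in positive filtration, and the same holds on all later pages. The spectral sequence is multiplicative \cite[Theorem 2.3.3]{green}. If $u$ has filtration zero and survives to $E_j$ with $j\ge2$, then $d_j(u^q)=q\,u^{q-1}d_j(u)=0$. By induction, $z^{q^e}$ survives to $E_{e+1}$.
\end{proof}

Choose $N$ with $2^N\ge\max\{2^kq^{e+1},4k\}$. It depends only on $k$. Let $V$ be a closed manifold of positive dimension, and let $x=[V]\in\pi_*MO$. By Lemmas~\ref{lem:det} and~\ref{lem:survive} and the injectivity of $h$, the class $x^{2^N}$ comes from $\pi_*R$, and hence from $\pi_*MO\langle2k\rangle\otimes\Z_{(2)}$. Multiplying by an odd integer clears denominators and does not change the image in $\pi_*MO$. So $x^{2^N}$ is represented by a $\BO{2k}$-manifold. Its dimension is at least $4k$, so by (C2) we may take it to be $(2k-1)$-connected, and in particular $k$-connected. This completes the proof of Theorem~\ref{thm:C}.

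\begin{proof}[Proof of Corollary~\ref{cor:D}]
The positive dimensions of closed $(k-1)$-connected manifolds of odd Euler characteristic form a semigroup, as one sees by taking products. It consists of multiples of $b_k$ by Lemma~\ref{lem:split}, applied with $n\geq 2k$, or directly by \cite{stong,ho1}. It contains a power of two by Theorem~\ref{thm:C}. Its greatest common divisor $d_k$ is therefore a power of two divisible by $b_k$, and the semigroup contains all large multiples of $d_k$. For $k\le8$, one of $\mathbb{C}P^2$, $\mathbb{H}P^2$ and $\mathbb{O}P^2$ shows that it contains $b_k$ itself.

Finally, $\gamma_i\ge k-1$ implies $b_k\mid4i$. Conversely, $\gamma_i\ge k$ whenever $2^{N+1}\mid4i$, with $N$ as in Theorem~\ref{thm:C}. The statement about $\kappa_i$ then follows from Lemma~\ref{lem:kappa}.
\end{proof}

\section{Detecting Exotic Spheres}\label{sec:exotic}

We conclude by determining which homotopy spheres are detected by constrained Morse functions.

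\begin{corollary}
Let $n\ge6$ and $2\le k\le n/2$. For a homotopy sphere $\Sigma^n$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Sigma$ bounds a $(k-1)$-connected manifold.
\item Every $k$-constrained Morse function on $\Sigma$ represents $0\in\G_k^n$.
\item Some $k$-constrained Morse function on $\Sigma$ represents $0\in\M_k^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:A} and (C2) show that (i) and (ii) are equivalent and that (iii) implies both. Assume (ii), and let $f$ be a Morse function on $\Sigma$ with two critical points. Then $\Phi[f]=0$, so $[f]\in A_k^n$. If $[f]\ne0$, then $n$ is odd. In that case add a cancelling pair of critical points of indices $(n-1)/2$ and $(n+1)/2$. This changes $\nu(f)/2$ by one and leaves $\Phi$ unchanged. By the isomorphism \eqref{eq:iso}, the new function represents zero.
\end{proof}

Let $C_k^n$ and $G_k^n$ be the kernels of the maps from $\Theta_n$ to $\C_k^n$ and to $\G_k^n$. It was asked in \cite[Remark 6.4]{wra} whether these two filtrations of $\Theta_n$ coincide. The corollary shows that $G_k^n=C_{k-1}^n$, so they differ by a shift of the index. They do not coincide. Indeed, $C_4^8=0$ because $\C_4^8=\Theta_8$, whereas $G_4^8=\Theta_8\cong\Z/2$ because $\Omega_8^{\mathrm{Spin}}$ is torsion free.

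\end{document}
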